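\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}^{\mathrm{bb}}_p}
\newcommand{\Ebb}{\mathbb{E}^{\mathrm{bb}}_p}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\title{A short proof of the bunkbed inequality for $p$ close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a finite connected graph and consider Bernoulli-$p$ bond percolation on $G\times K_2$. Hutchcroft, Kent, and Nizi\'c-Nikolac showed that if $1-2^{-|E|/2-2}\leqslant p<1$ then $(u,0)$ is strictly more likely to be connected to $(v,0)$ than to $(v,1)$, for all $u,v\in V$. We give a short proof of this theorem, with the same threshold. After conditioning on one random set of vertices, either the two probabilities agree by symmetry or the inequality can be read off from a single path between $u$ and $v$.
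\end{abstract}

\section{Introduction}

\textbf{Bernoulli bond percolation} on a graph declares each edge \textbf{open} with probability $p$ and \textbf{closed} otherwise, independently of all other edges. We write $x\conn y$ if an open path joins $x$ to $y$, and refer to \cite{Grimmett} for background. It is natural to expect the probability of this event to decrease as $y$ moves away from $x$, but statements of this kind are hard to prove even for very symmetric graphs.

The best known test case is the following. Let $G=(V,E)$ be a finite graph, possibly with loops and multiple edges. Its \textbf{bunkbed graph} $G\times K_2$ consists of two copies of $G$, called \textbf{layers} $0$ and $1$, together with a \textbf{vertical} edge between the two copies of each vertex. We denote the copies of a vertex $x$ and of an edge $e$ in layer $i$ by $x_i$ and $e_i$, and the law of percolation on $G\times K_2$ by $\Pbb$. Kasteleyn's \emph{bunkbed conjecture} \cite[Remark 5]{BK} asserted that
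\[
\Pbb(u_0\conn v_0)\geqslant \Pbb(u_0\conn v_1)\qquad\text{for all } u,v\in V \text{ and } p\in[0,1].
\]
H\"aggstr\"om \cite{Haggstrom} proved its analogue for the Ising model, and the inequality itself holds for complete graphs \cite{HL} and complete bipartite graphs \cite{Richthammer}. In general it is false: Gladkov, Pak, and Zimin \cite{GPZ} found a counterexample at $p=1/2$, building on a hypergraph example of Hollom \cite{HollomRobust}. The purpose of this note is to give a short proof that every graph satisfies the inequality once $p$ is large enough.

\begin{theorem}[Hutchcroft, Kent, and Nizi\'c-Nikolac \cite{HKN}]\label{thm:main}
If $G=(V,E)$ is finite and connected and $1-2^{-|E|/2-2}\leqslant p<1$, then $\Pbb(u_0\conn v_0)>\Pbb(u_0\conn v_1)$ for all $u,v\in V$.
\end{theorem}

We know of two earlier proofs that the inequality holds near $p=1$. The original one \cite{HKN} conditions on the number of open copies of every edge. This writes the difference of the two probabilities as a sum over tripartitions of $E$, each term being an instance of Linusson's alternative bunkbed model \cite{Linusson} on a minor of $G$. The terms are sorted into three classes, and the total weight of the unfavourable class is controlled by a counting argument.\footnote{In the arXiv version of \cite{HKN}, the proof of Lemma 3 estimates an auxiliary function at $2(1-p)/p$, whereas the preceding display requires its value at $2|E|(1-p)/p$. As written, that argument appears to give an interval of $p$ shorter by a factor of order $|E|$. The proof below confirms the threshold as stated.} Ayyer, Linusson, and Ravichandran \cite{ALR} have extended this approach to the random cluster model. The second proof, by Hollom \cite{Hollom}, applies inclusion--exclusion to families of cuts and compares the resulting monomials. It allows edge-dependent probabilities but gives no explicit threshold.

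Our proof conditions on much less. We reveal only the set $W$ of vertices that can reach an open vertical edge along edges open in both layers. Away from $W$ the two layers remain independent percolation configurations, and the error term is just the probability that one fixed path is broken in both of them. No auxiliary model, expansion, or counting argument is needed.

Several ingredients are borrowed. The mirroring argument of Lemma~\ref{lem:mirror} is due to Linusson \cite[Lemma 2.3]{Linusson}. The variable $X$ defined below, the observation that a connection within either layer makes it non-negative, and the idea of making it positive by confining a cluster to one layer all come from \cite[Lemmas 1 and 2]{HKN}, where $W$ is also implicit in the contraction of edges. A related enlargement of the set of open vertical edges is used for forests in \cite{DJP}. Our contribution is to condition on $W$ alone, which makes the direct estimate of Lemma~\ref{lem:path} possible.

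\subsection{An example}

The following example, which is not used in the proof, shows why $W$ is the right thing to reveal. Let $G$ be a path of length $n\geqslant2$ from $u$ to $v$ with $k$ leaves attached to an interior vertex $x$, and condition on the open vertical edges being exactly those at the leaves. If some leaf edge is open in both layers then $x_0\conn x_1$, and $u_0$ is equally likely to reach $v_0$ and $v_1$. Otherwise $u_0$ cannot reach $v_1$, and reaches $v_0$ with probability $p^n$. The two connection probabilities therefore differ by
\[
p^n(1-p^2)^k .
\]
As $p\uparrow1$ this is of order $(1-p)^k$, while the probability that the path is broken in both layers is of order $(1-p)^2$. For $k\geqslant3$ we thus cannot afford to treat the latter event as an error. We can afford it after conditioning on $x\notin W$, since the difference then becomes $p^n$ and the probability of the error is unchanged.

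\section{Proof of the main theorem}

Let $T$ be the set of vertices of $G$ whose vertical edge is open. As in \cite{HKN}, we prove a stronger statement in which $T$ is fixed. We say that $u$ and $v$ are \textbf{connected off} a set $w\subseteq V$ if $G$ contains a path from $u$ to $v$ with no vertex in $w$, endpoints included. This notion refers to $G$ only, and not to the percolation configuration.

\begin{theorem}\label{thm:cond}
Let $G=(V,E)$ be finite and let $1-2^{-|E|/2-2}\leqslant p<1$. For all $u,v\in V$ and $t\subseteq V$, the difference
\[
D=\Pbb(u_0\conn v_0\mid T=t)-\Pbb(u_0\conn v_1\mid T=t)
\]
is positive if $u$ and $v$ are connected off $t$, and is zero otherwise.
\end{theorem}

Theorem~\ref{thm:main} follows by averaging over $T$, since in a connected graph $t=\emptyset$ contributes a positive term.

Fix $G,p,u,v,t$ as in Theorem~\ref{thm:cond} and put $m=|E|$. By the symmetry between the layers, $2D=\Ebb[X\mid T=t]$, where
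\[
X=\ind{u_0\conn v_0}+\ind{u_1\conn v_1}-\ind{u_0\conn v_1}-\ind{u_1\conn v_0}.
\]
Call an edge $e\in E$ \textbf{double} if $e_0$ and $e_1$ are both open, and let $W\supseteq t$ be the set of vertices joined to $t$ by a path of double edges, possibly of length zero. For each possible value $w$ of $W$, let $\P_w$ and $\E_w$ denote probability and expectation given $T=t$ and $W=w$, and let $\partial w$ be the set of edges of $G$ with exactly one endpoint in $w$.

The event $W=w$ says that the double edges inside $w$ join every vertex of $w$ to $t$, and that no edge of $\partial w$ is double. Hence $\P_w$ has the following two properties.
\begin{enumerate}
\item[(i)] It is invariant under exchanging the states of $e_0$ and $e_1$ for all $e$ in any fixed subset of $E$.
\item[(ii)] The copies of the edges with no endpoint in $w$ are open independently with probability $p$. Independently of these and of each other, the edges $e\in\partial w$ are conditioned only on not being double, so that for each $i\in\{0,1\}$ the copy $e_i$ is closed with probability $(1-p)/(1-p^2)\geqslant1/2$.
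\end{enumerate}
We consider two cases, according to whether or not $w$ separates $u$ from $v$.

\begin{lemma}[Mirroring]\label{lem:mirror}
If $u$ and $v$ are not connected off $w$ then $\E_wX=0$.
\end{lemma}

\begin{proof}
Under $\P_w$ we have $x_0\conn x_1$ for every $x\in w$: follow double edges to $t$, cross the vertical edge, and return in the other layer. We may therefore identify $x_0$ with $x_1$ for all $x\in w$ without changing any connection. Let $U$ be the set of vertices connected to $v$ off $w$, so that $u\notin U$. An edge with one endpoint in $U$ has its other endpoint in $U\cup w$. Exchanging the two copies of every vertex of $U$, and of every edge meeting $U$, is thus an automorphism of the identified graph, and it preserves $\P_w$ by (i). It fixes $u_0$ and $u_1$ and interchanges $v_0$ and $v_1$ (which coincide if $v\in w$), so it changes the sign of $X$.
\end{proof}

\begin{lemma}\label{lem:path}
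If $u$ and $v$ are connected off $w$ then $\E_wX\geqslant2^{1-m}$.
\end{lemma}

\begin{proof}
Fix a simple path from $u$ to $v$ avoiding $w$, of length $\ell\geqslant0$. For $i\in\{0,1\}$, let $A_i$ be the event that the copy of this path in layer $i$ is open, and let $B_i$ be the event that $e_i$ is closed for every $e\in\partial w$.

On $A_i$ we have $X\geqslant0$. Indeed $u_i\conn v_i$, so $X<0$ would require both $u_0\conn v_1$ and $u_1\conn v_0$; but then all four vertices are connected and $X=0$. On $A_i\cap B_i$ the cluster of $u_i$ contains $v_i$ and is confined to layer $i$, because all open vertical edges lie over $w$. In this case both negative terms of $X$ vanish. Since $X\geqslant-2$ always, it follows that
\[
X\geqslant\ind{A_0\cap B_0}+\ind{A_1\cap B_1}-2\cdot\ind{A_0^c\cap A_1^c}.
\]
No edge of the path lies in $\partial w$, so $|\partial w|\leqslant m-\ell$. As $1-p\leqslant2^{-m/2-2}$, and in particular $p\geqslant3/4$, property (ii) gives
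\[
\P_w(A_i\cap B_i)\geqslant p^\ell\,2^{\ell-m}\geqslant2^{-m}\left(\frac32\right)^{\ell}
\qquad\text{and}\qquad
\P_w(A_0^c\cap A_1^c)\leqslant\bigl(\ell(1-p)\bigr)^2\leqslant2^{-m}\,\frac{\ell^2}{16}.
\]
The claim follows since $(3/2)^\ell\geqslant1+\ell/2+\ell(\ell-1)/8\geqslant1+\ell^2/16$ by the binomial theorem.
\end{proof}

It remains only to average over $W$.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
If $u$ and $v$ are not connected off $t$, then they are not connected off any $w\supseteq t$, and $D=0$ by Lemma~\ref{lem:mirror}. Otherwise, the two lemmas show that $\E_wX\geqslant0$ for every possible value $w$, and that $\E_wX\geqslant2^{1-m}$ for $w=t$. We have $W=t$ whenever no edge is double, so
\begin{equation}\label{eq:gap}
D=\frac12\sum_w\Pbb(W=w\mid T=t)\,\E_wX\geqslant2^{-m}(1-p^2)^m>0.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}
Since $(1+p)/2\geqslant p$, the estimate \eqref{eq:gap} contains the bound $D\geqslant p^m(1-p)^m$ from the closing remark of \cite{HKN}. Moreover, both lemmas hold with the same proofs if the two copies of each $e\in E$ are open with a probability $p_e\in[1-2^{-m/2-2},1]$ depending on $e$. The non-strict bunkbed inequality therefore holds for all such $(p_e)$, whatever the probabilities of the vertical edges. This recovers Hollom's theorem \cite{Hollom} with an explicit threshold.
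\end{remark}

\begin{thebibliography}{99}

\bibitem{ALR}
A.~Ayyer, S.~Linusson, and M.~Ravichandran.
The bunkbed problem and the random cluster model.
arXiv:2509.18788, 2025.

\bibitem{BK}
J.~van den Berg and J.~Kahn.
A correlation inequality for connection events in percolation.
\emph{Ann. Probab.}, 29(1):123--126, 2001.

\bibitem{DJP}
S.~Donderwinkel, J.~Jorritsma, and G.~Perarnau.
An elementary proof of the bunkbed conjecture for forests.
arXiv:2511.13589, 2025.

\bibitem{GPZ}
N.~Gladkov, I.~Pak, and A.~Zimin.
The bunkbed conjecture is false.
\emph{Proc. Natl. Acad. Sci. USA}, 122(24):e2420725122, 2025.

\bibitem{Grimmett}
G.~Grimmett.
\emph{Percolation}.
Springer-Verlag, Berlin, second edition, 1999.

\bibitem{Haggstrom}
O.~H\"aggstr\"om.
Probability on bunkbed graphs.
In \emph{Proceedings of FPSAC}, volume~3, 2003.

\bibitem{HL}
P.~van Hintum and P.~Lammers.
The bunkbed conjecture on the complete graph.
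\emph{European J. Combin.}, 76:175--177, 2019.

\bibitem{Hollom}
L.~Hollom.
A new proof of the bunkbed conjecture in the $p\uparrow1$ limit.
\emph{Discrete Math.}, 347(1):113711, 2024.

\bibitem{HollomRobust}
L.~Hollom.
The bunkbed conjecture is not robust to generalisation.
\emph{European J. Combin.}, 128:104188, 2025.

\bibitem{HKN}
T.~Hutchcroft, A.~Kent, and P.~Nizi\'c-Nikolac.
The bunkbed conjecture holds in the $p\uparrow1$ limit.
\emph{Combin. Probab. Comput.}, 32(3):363--369, 2023. arXiv:2110.00282.

\bibitem{Linusson}
S.~Linusson.
On percolation and the bunkbed conjecture.
\emph{Combin. Probab. Comput.}, 20(1):103--117, 2011. Erratum, 28(6):917--918, 2019.

\bibitem{Richthammer}
T.~Richthammer.
Bunkbed conjecture for complete bipartite graphs and related classes of graphs.
arXiv:2204.12931, 2022.

\end{thebibliography}

\end{document}
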